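\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb C}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\sym{\operatorname{sym}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\sect[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand\stat[2]{\par\medskip\noindent #1\par\nobreak\smallskip{\it #2\par}\smallskip}
\newcommand\pf{\par\noindent\underline{Proof}: }
\newcommand\QED{\hfill Q.E.D.\par\medskip}
\begin{document}

\title[Cohomology and deformations of $G*W$]{SHORT PROOFS FOR THE COHOMOLOGY AND THE DEFORMATIONS OF $G*W$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Weyl algebra and $G$ a finite symplectic group. We give short proofs of the theorems of Alev, Farinati, Lambre and Solotar on the Hochschild cohomology of twisted $W$-bimodules and of $G*W$, in the sharper form due to Pinczon. We do the same for the theorem of Etingof and Ginzburg that the symplectic reflection algebras deform $G*W$ and account for all its deformations. The cohomology is read off after one triangular change of basis. The deformation comes from correcting the generators of the regular representation, and the obstructions are removed by a one-line formula.
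\end{abstract}

\maketitle

\sect{INTRODUCTION}

Let $(V,\omega)$ be a complex symplectic space of dimension $2n$, $W$ its Weyl algebra, $G\subset Sp(V)$ a finite group and $G*W$ the smash product. J. Alev, M.A. Farinati, T. Lambre and A.L. Solotar [1] computed the dimensions of the Hochschild cohomology spaces of the twisted bimodules $W_\sigma$ and of $G*W$. P. Etingof and V. Ginzburg [8] showed that the deformations of $G*W$ are the symplectic reflection algebras. G. Pinczon [12] sharpened the results of [1] by prescribing the values of the cocycles on $\Lambda V$, and derived the theorem of [8] from this. We keep his names for the three results: C.A. Theorems 1 and 2, and the E.G. Theorem.

Our aim is to prove all three with fewer tools and less computation. From homological algebra we use only the bar resolution, the comparison theorem for projective resolutions, the K\"unneth formula for complexes of vector spaces, and Maschke's theorem. Here are the contents of the four sections.

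(1) Section 1 contains the change of basis on which the cohomological part rests. As a first application, we recover the comparison of [12] between the Hochschild and Koszul complexes. It is given by the restriction $RC=C|_{\Lambda V}$ of a cochain to skewsymmetric tensors.

(2) Section 2 deals with $W_\sigma$. For $\sigma\in Sp(V)$, put $V^\sigma=\ker(\sigma-1)$ and $V_\sigma=\operatorname{im}(\sigma-1)$. These spaces are orthogonal. If $\sigma$ is diagonalizable, then $V=V_\sigma\oplus V^\sigma$, so $V_\sigma$ is symplectic, say of dimension $2k_\sigma$. Let $\omega_\sigma$ be the pull-back of $\omega^{k_\sigma}/k_\sigma!$ by the projection $V\to V_\sigma$.

\stat{C.A. THEOREM 1}{Let $\sigma\in Sp(V)$ be diagonalizable.

(1) $H^k(W_\sigma)$ has dimension $1$ for $k=2k_\sigma$, and is zero otherwise.

(2) $H^{2k_\sigma}(W_\sigma)$ is spanned by a Hochschild cocycle $\Omega_\sigma$ with $R\Omega_\sigma=\omega_\sigma$.

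(3) If a finite group $S\subset Sp(V)$ commutes with $\sigma$, the cohomology $H^\bullet_S(W_\sigma)$ of $S$-invariant cochains equals $H^\bullet(W_\sigma)$, and $\Omega_\sigma$ may be taken $S$-invariant.}

The usual proof diagonalizes $\sigma$, reduces to $n=1$ and computes there ([1], [7]). Identifying the generator takes a further argument ([17]). The proof in [12] diagonalizes $\sigma$, conjugates the differential by the exponential of a second order operator, cuts the complex into three pieces and builds two homotopies. We simply take as a basis of $W$ the monomials in the operators which make up the differential. The dimension and the generator then appear together, and no eigenvalue is needed.

(3) Section 3 passes to $G*W$. Let $\Gamma_{2k}$ be the set of conjugacy classes of elements $g\in G$ with $k_g=k$. For $\lambda\in\CC^{\Gamma_{2k}}$, put
\[c_\lambda=\sum_{\gamma\in\Gamma_{2k}}\lambda(\gamma)\sum_{g\in\gamma}\omega_g\otimes g\ :\ \Lambda^{2k}V\to\CC[G].\]

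\stat{C.A. THEOREM 2}{(1) The odd cohomology of $G*W$ is zero, and $\dim H^{2k}(G*W)=\operatorname{card}\Gamma_{2k}$.

(2) For each $\lambda\in\CC^{\Gamma_{2k}}$ there is a $\CC[G]$-relative cocycle $C_\lambda$ with $RC_\lambda=c_\lambda$. The map $\lambda\mapsto[C_\lambda]$ is an isomorphism onto $H^{2k}_{\CC[G]}(G*W)=H^{2k}(G*W)$.

(3) A relative cocycle $C$ with $RC=0$ is a relative coboundary.}

(4) Section 4 treats deformations. For $\lambda\in\CC^{\Gamma_2}$, the symplectic reflection algebra $H_{\hbar\lambda}$ is the quotient of $(G*T(V))[\hbar]$ by the SRA-relations
\[uv-vu=\omega(u,v)+\hbar\,c_\lambda(u,v),\qquad u,v\in V.\]

\stat{E.G. THEOREM}{There is a polynomial $\CC[G]$-relative deformation $*_\hbar$ of $G*W$, non trivial if $\lambda\ne0$, with the following properties.

(1) The SRA-relations hold, and the subalgebra $(G*W)[\hbar]$ is isomorphic to $H_{\hbar\lambda}$.

(2) The symmetrized $*_\hbar$-product of $v_1,\dots,v_k\in V$ is their commutative product.

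(3) (PBW) For any basis $(e_i)$ of $V$, the monomials $e_1^{i_1}\cdots e_{2n}^{i_{2n}}g$, either symmetrized or ordered, form a $\CC[\hbar]$-basis of $H_{\hbar\lambda}$. They form a $\CC$-basis when $\hbar$ is given any complex value.}

We also show that every formal deformation of $G*W$ arises in this way, once $\hbar\lambda$ is replaced by a power series.

The earlier proofs we know rely on one of the following: the Koszul deformation principle ([8]; see [3]); the confluence of straightening rules, that is, the diamond lemma ([13]; see [2], [16]); or the construction of an associative product order by order ([12], [11], [15]). In [12] that product must then be renormalized, and shown to be polynomial by a formula of Berezin. Our proof has three steps.

$\bullet$ If operators $X(v)$ depend equivariantly on $v\in V$, their failure to satisfy the SRA-relations obeys a Bianchi identity.

$\bullet$ The leading term of this failure is therefore a Koszul $2$-cocycle with values in $\End(G*W)$. All such cocycles are coboundaries, so the $X(v)$ can be corrected.

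$\bullet$ In the limit we get a representation of $H_{\hbar\lambda}$ in which the PBW monomials are visibly independent.

Since we work with operators, associativity never has to be checked. No general PBW criterion, rewriting argument, Gerstenhaber bracket or $H^3$ is used.

\noindent{\bf Credits.} The theorems are those of [1], [8] and [12]. Our contribution is the two shortcuts (1.2), (2.2) and (4.2)--(4.4), and they borrow several ideas. Proposition (1.4) is Theorem 1 of [12], reproved here; its chain map is the classical one [4], and exactness is also obtained from leading terms in [17]. The model complex in (2.2) is the one that [12] reaches by explicit conjugation (see also [14]). The Koszul classes $\omega_g$ and the action of $G$ on them are in [17], and section 3 is the standard reduction. The identity behind (4.2) is the Jacobi condition of [5], [8], [13]. Proving flatness by deforming the regular representation is an old method, described for Hecke algebras in [6]. Iterating with a Bianchi identity is Fedosov's device [9]. The work closest to section 4 is [15], where symplectic reflection algebras are built from a coresolution made of endomorphisms of a polynomial ring, by solving differential equations for Hochschild cochains.

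\sect{(1) A CHANGE OF BASIS, AND THE KOSZUL COMPLEX}

(1.1) The Weyl algebra $W$ is generated by $V$, with relations $[u,v]=\omega(u,v)$. We realize it on the polynomial ring $S(V)$ with the Moyal product $*$. If $\partial_v$ is the derivation of $S(V)$ such that $\partial_vw=\omega(v,w)$ for $w\in V$, then
\[v*a=va+\tfrac12\partial_va,\qquad a*v=va-\tfrac12\partial_va.\tag{1.1.1}\]
Hence $v^{*k}=v^k$. By polarization, the symmetrized Moyal product of vectors is their commutative product.

\stat{(1.2) LEMMA}{Let $D_1,\dots,D_r$ be commuting linear operators on $\CC[t_1,\dots,t_r,y_1,\dots,y_s]$ such that $\deg(D_if-t_if)\le\deg f$ for all $f$. Then
\[\Phi(t^\alpha y^\beta)=D_1^{\alpha_1}\cdots D_r^{\alpha_r}(y^\beta)\]
defines a linear automorphism which is the identity on $\CC[y]$, and $\Phi^{-1}D_i\Phi$ is multiplication by $t_i$. If $\partial/\partial y_j$ commutes with all the $D_i$, it commutes with $\Phi$.}

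\pf $\Phi-\mathrm{Id}$ lowers the degree, so $\Phi$ is bijective. The other claims are immediate on monomials. \QED

(1.3) Let $M$ be a $W$-bimodule. We write $\mathcal C^k(M)=\Hom((W/\CC)^{\otimes k},M)$ for the normalized Hochschild complex, $d$ for its differential and $H^\bullet(M)$ for its cohomology. The operators $D_vm=vm-mv$, $v\in V$, commute with each other, because $[u,v]$ is a scalar. The Koszul complex is $K^k(M)=\Hom(\Lambda^kV,M)$, with
\[\Delta c(v_0,\dots,v_k)=\sum_i(-1)^iD_{v_i}\,c(v_0,\dots,\widehat{v_i},\dots,v_k).\]
In any basis of $V$ one has $\Delta=\sum_i D_{e_i}\otimes(e_i^*\wedge\cdot)$. The restriction $R:\mathcal C^k(M)\to K^k(M)$ is
\[RC(v_1,\dots,v_k)=\sum_{\tau\in\Sigma_k}\sgn(\tau)\,C(v_{\tau(1)},\dots,v_{\tau(k)}).\]

\stat{(1.4) PROPOSITION}{$R$ is a chain map and an isomorphism in cohomology. Every Koszul cocycle is the restriction of a Hochschild cocycle. If a finite subgroup of $Sp(V)$ acts on $M$ compatibly with its action on $W$, the same holds for invariant cochains.}

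\pf For $v\in V$, let $\tilde v$ be the bimodule endomorphism $a\otimes b\mapsto a*v\otimes b-a\otimes v*b$ of $W\otimes W$. These endomorphisms commute, again because $[u,v]$ is a scalar. So $K_\bullet=W\otimes\Lambda^\bullet V\otimes W$ is a complex of free bimodules for $\delta=\sum_i\tilde e_i\otimes\iota_{e_i^*}$, where $\iota$ denotes contraction.

Apply (1.2) to the operators $\tilde e_i$, with $t_i=e_i\otimes1-1\otimes e_i$ and $y_i=e_i\otimes1$. It identifies $K_\bullet$ with the tensor product of $\CC[y]$ and the complexes $\CC[t_i]\xrightarrow{t_i}\CC[t_i]$. Thus the homology lies in degree $0$, where it is represented by $\CC[y]=W\otimes1$. Moyal multiplication kills $\delta K_1$ and maps $W\otimes1$ bijectively onto $W$. Hence $K_\bullet$ is a resolution of $W$.

Map $K_\bullet$ to the normalized bar resolution $W\otimes(W/\CC)^{\otimes\bullet}\otimes W$ by antisymmetrization. On the image, each inner term of the bar differential contains a factor $[u,v]$, which is zero in $W/\CC$, and the two outer terms give $\delta$. We thus have a chain map of projective resolutions over the identity of $W$, and such a map is a homotopy equivalence [4]. Taking bimodule maps into $M$ turns it into $R$.

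$R$ is onto, since antisymmetrization is injective. So a Koszul cocycle, which we now know to be $RC+\Delta b$ with $dC=0$, equals $R(C+dB)$ for any $B$ with $RB=b$. For the last claim, average over the group. \QED

\sect{(2) COHOMOLOGY OF THE TWISTED BIMODULES}

(2.1) Let $\sigma$ be any element of $Sp(V)$, and $r$ the rank of $\sigma-1$. The bimodule $W_\sigma$ is $W$ with the action $a\cdot m\cdot b=a*m*\sigma(b)$. By (1.1.1),
\[D_v=(v-\sigma v)+\tfrac12\partial_{v+\sigma v}.\tag{2.1.1}\]

\stat{(2.2) PROPOSITION}{The cohomology of $K^\bullet(W_\sigma)$ is a line, in degree $r$. It is spanned by any non zero alternating $r$-form on $V/V^\sigma$, viewed as a cochain with values in $\CC\subset W$.}

\pf Take a basis $z_1,\dots,z_s$ of $V^\sigma$, and complete it by $u_1,\dots,u_r$ to a basis of $V$. The vectors $t_i=u_i-\sigma u_i$ are independent and orthogonal to $V^\sigma$. Choose $y_1,\dots,y_s\in V$ with $\omega(z_j,y_l)=\delta_{jl}$. Then the $t_i$ and $y_j$ form a basis of $V$, so $W=\CC[t,y]$.

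By (2.1.1), $D_{u_i}-t_i$ lowers the degree, and $D_{z_j}=\partial/\partial y_j$. All the $D_v$ commute. So (1.2), applied to the $D_{u_i}$, identifies $K^\bullet(W_\sigma)$ with
\[\bigotimes_{i=1}^r\Big(\CC[t_i]\xrightarrow{\ t_i\ }\CC[t_i]\,u_i^*\Big)\ \otimes\ \bigotimes_{j=1}^s\Big(\CC[y_j]\xrightarrow{\ \partial/\partial y_j\ }\CC[y_j]\,z_j^*\Big).\]
The cohomology of a factor of the first kind is $\CC u_i^*$, and that of a factor of the second kind is $\CC1$. The cohomology of the product is therefore $\CC\,u_1^*\wedge\dots\wedge u_r^*$. Since $\Phi(1)=1$, the same cochain is a generator for $K^\bullet(W_\sigma)$. \QED

(2.3) \underline{Proof of C.A. Theorem 1}: Here $r=2k_\sigma$, and $\omega_\sigma$ is a non zero $r$-form on $V/V^\sigma$. So (1) and (2) follow from (2.2) and (1.4). The definition of $\omega_\sigma$ involves only $\omega$ and $\sigma$, so
\[x\cdot\omega_\sigma=\omega_{x\sigma x^{-1}},\qquad x\in Sp(V).\tag{2.3.1}\]
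In particular $S$ fixes $\omega_\sigma$, and (1.4) gives an invariant $\Omega_\sigma$. By averaging, $H^\bullet_S(W_\sigma)=H^\bullet(W_\sigma)^S$, and this space contains the generator $[\Omega_\sigma]$. \QED

(2.4) {\it Remark}: Proposition (2.2) extends (1) and (2) to non diagonalizable $\sigma$. The degree may then be odd: it is $1$ for a transvection.

\sect{(3) COHOMOLOGY OF THE SMASH PRODUCT}

(3.1) Put $A=G*W=\bigoplus_gW\otimes g$. Its product, still written $*$, satisfies $g*a=g(a)*g$ for $a\in W$. As a $W$-bimodule, $A=\bigoplus_gW_g$, and $G$ acts on it by conjugation.

Let $N_k$ be the $k$-th tensor power of $A/\CC[G]$ over $\CC[G]$. A $\CC[G]$-relative $k$-cochain of $A$ is a $\CC[G]$-bimodule map $N_k\to A$. These cochains compute the Hochschild cohomology $H^\bullet(G*W)$ of the algebra $A$ ([10]). Indeed, the complex $A\otimes_{\CC[G]}N_\bullet\otimes_{\CC[G]}A$ is a quotient of the bar resolution, with the same contracting homotopy. Its terms are projective, because every $\CC[G]$-bimodule is projective. So the quotient map is a homotopy equivalence.

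Since $N_k=(W/\CC)^{\otimes k}\otimes\CC[G]$, restricting the arguments to $W$ identifies the relative complex with the complex $\mathcal C^\bullet(A)^G$ of invariant cochains of $W$ with values in $A$.

\stat{(3.2) PROPOSITION}{$K^\bullet(A)^G$ has no odd cohomology, and $\lambda\mapsto[c_\lambda]$ is an isomorphism from $\CC^{\Gamma_{2k}}$ onto its cohomology in degree $2k$.}

\pf Elements of $G$ are diagonalizable. By (2.2), the cocycles $\omega_g\otimes g$ give a basis of the cohomology of $K^\bullet(A)$. By (2.3.1), $G$ permutes them by conjugating $g$. The sums over conjugacy classes therefore give a basis of the invariants, and taking invariants commutes with cohomology. \QED

(3.3) \underline{Proof of C.A. Theorem 2}: By (3.1) and (1.4), $R$ maps the relative complex to $K^\bullet(A)^G$, is onto on cocycles, and is bijective in cohomology. This gives (3), and reduces (1) and (2) to (3.2). \QED

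\sect{(4) SYMPLECTIC REFLECTION ALGEBRAS FROM THE REGULAR REPRESENTATION}

(4.1) A formal deformation of $A$ is a unital associative product $\sum_j\hbar^jm_j$ on $A[[\hbar]]$, where the $m_j$ are bilinear maps on $A$ and $m_0=*$. It is polynomial if $A[\hbar]$ is a subalgebra. It is $\CC[G]$-relative if $m_j$ is a relative cochain for every $j\ge1$.

Let $\mathcal A$ be a $\CC[[\hbar]]$-algebra containing $\CC[G]$. A linear map $X:V\to\mathcal A$ is equivariant if $gX(v)g^{-1}=X(gv)$. Given such an $X$ and $\ell\in\CC[[\hbar]]^{\Gamma_2}$, we define the defect
\[F(u,v)=[X(u),X(v)]-\omega(u,v)-c_\ell(u,v).\]
It is alternating and $G$-invariant. For $\ell=\hbar\lambda$, the SRA-relations read $F=0$.

\stat{(4.2) LEMMA}{$\sum_{\rm cyc}[X(u),F(v,w)]=0$, the sum being over cyclic permutations of $u,v,w$.}

\pf The double commutators cancel by the Jacobi identity, and $\omega(v,w)$ is central. Let $k_g=1$. Equivariance gives $[X(u),g]=X(u-gu)\,g$, so
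\[\sum_{\rm cyc}[X(u),\omega_g(v,w)g]=X\Big(\sum_{\rm cyc}\omega_g(v,w)(u-gu)\Big)g.\]
The inner sum is an alternating trilinear map on the plane $V/V^g$, so it is zero. \QED

Now let $E=\End_\CC(A)$, and embed $A$ in $E$ by left multiplication. Then $E$ is a $W$-bimodule, on which $G$ acts by conjugation.

\stat{(4.3) LEMMA}{Every invariant cocycle in $K^2(E)$ is $\Delta b$ for an equivariant $b:V\to E$.}

\pf By (1.4) and averaging, it is enough to show that $H^2(E)=0$. Given a cocycle $C\in\mathcal C^2(E)$, define $B\in\mathcal C^1(E)$ by
\[B(a_1)(a_2*g)=C(a_1,a_2)(g),\qquad a_1,a_2\in W,\ g\in G.\]
The cocycle identity is
\[a_1C(a_2,a_3)-C(a_1*a_2,a_3)+C(a_1,a_2*a_3)=C(a_1,a_2)\,a_3.\]
Evaluated at $g\in A$, it says that $dB(a_1,a_2)$ and $C(a_1,a_2)$ agree on $a_3*g$. \QED

\stat{(4.4) PROPOSITION}{There is a $\CC[\hbar]$-algebra map $\rho:H_{\hbar\lambda}\to E[[\hbar]]$ such that $\rho(g)=g$ and $\rho(v)\equiv v \pmod\hbar$, for $g\in G$ and $v\in V$.}

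\pf Take $\mathcal A=E[[\hbar]]$ and $\ell=\hbar\lambda$. Suppose that $X$ is equivariant, that $X(v)\equiv v\pmod\hbar$, and that $F=\hbar^mf+O(\hbar^{m+1})$ with $f\in K^2(E)$ and $m\ge1$. This holds for $X(v)=v$ and $m=1$.

The cochain $f$ is invariant, and the coefficient of $\hbar^m$ in (4.2) is the equation $\Delta f=0$. By (4.3), $f=\Delta b$ with $b$ equivariant. The defect of $X-\hbar^mb$ is
\[F(u,v)-\hbar^m\big([u,b(v)]-[v,b(u)]\big)+O(\hbar^{m+1})=O(\hbar^{m+1}).\]
These corrections converge $\hbar$-adically to an equivariant $X$ with $F=0$. Put $\rho(v)=X(v)$. \QED

(4.5) \underline{Proof of the E.G. Theorem}:

(4.5.1) Define a $\CC[\hbar]$-linear map $\sym:A[\hbar]\to H_{\hbar\lambda}$ by
\[\sym(v_1\cdots v_k\otimes g)=\frac1{k!}\sum_{\tau\in\Sigma_k}v_{\tau(1)}\cdots v_{\tau(k)}\,g,\]
where the product on the left is the commutative one. The words $v_1\cdots v_kg$ span $H_{\hbar\lambda}$ over $\CC[\hbar]$. Exchanging two adjacent vectors changes a word by a combination of shorter words. So $\sym$ is onto, by induction on $k$.

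By (4.4) and (1.1), $\rho(\sym a)\equiv a\pmod\hbar$ for $a\in A$. Thus $\rho\circ\sym$ preserves the lowest order term in $\hbar$, and $\sym$ is injective.

This proves (3) for symmetrized monomials. The ordered monomials differ from them by a unitriangular change. Giving $\hbar$ the value $\hbar_0$ in the relations amounts to taking the quotient by $\hbar-\hbar_0$, which sends a $\CC[\hbar]$-basis to a $\CC$-basis.

(4.5.2) Put $a*_\hbar b=\sym^{-1}(\sym a\cdot\sym b)=\sum_j\hbar^jm_j(a,b)$. This is an associative product on $A[\hbar]$, and applying $\rho\circ\sym$ modulo $\hbar$ shows that $m_0=*$. Its extension to $A[[\hbar]]$ is a polynomial deformation, which satisfies (1) and (2) by construction.

The map $\sym$ fixes $1$ and commutes with left and right multiplication by $G$. Hence $g*_\hbar a=g*a$ and $a*_\hbar g=a*g$. Together with associativity for the triples $(g,a,b)$, $(a,g,b)$ and $(a,b,g)$, this says that $m_j$ is relative for $j\ge1$.

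Finally, $m_1$ is a cocycle, and the SRA-relations give $Rm_1=c_\lambda$. If $\lambda\ne0$, C.A. Theorem 2 shows that $m_1$ is not a coboundary, so the deformation is non trivial. \QED

The iteration in (4.4) also shows that there are no other deformations. For $\ell\in\hbar\,\CC[[\hbar]]^{\Gamma_2}$, let $H_\ell$ be the quotient of $(G*T(V))\otimes\CC[[\hbar]]$ by the relations $[u,v]=\omega(u,v)+c_\ell(u,v)$.

\stat{(4.6) PROPOSITION}{Every formal deformation $\mathcal A$ of $A$ is isomorphic to the $\hbar$-adic completion of some $H_\ell$, by a map which is the identity of $A$ modulo $\hbar$.}

\pf The inclusion $\CC[G]\subset A$ lifts, order by order, to an algebra map $\CC[G]\to\mathcal A$. Indeed the obstructions are Hochschild $2$-cocycles of $\CC[G]$, and these are coboundaries by Maschke's theorem. By averaging, lift $V\subset A$ to an equivariant $X:V\to\mathcal A$, and start from $\ell=0$.

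Now argue as in (4.4). The leading term $\hbar^mf$ of the defect gives an invariant cocycle $f\in K^2(A)$. By (3.2), $f=c_\mu+\Delta b$ with $b$ equivariant. Lift $b$ equivariantly to $\mathcal A$, and replace $(X,\ell)$ by $(X-\hbar^mb,\ \ell+\hbar^m\mu)$. The new defect is $O(\hbar^{m+1})$. In the limit we obtain an algebra map $\rho:H_\ell\to\mathcal A$.

As in (4.5.1), $\sym:A\otimes\CC[[\hbar]]\to H_\ell$ is onto, and $\rho\circ\sym$ is the identity modulo $\hbar$. So $\rho\circ\sym$, and hence $\rho$, is bijective modulo every power of $\hbar$. \QED

(4.7) {\it Remark}: The PBW property used only section 1 and (4.2)--(4.5.1), where the form defining $W$ need not be non degenerate. Replacing it by $t\omega$, and keeping the $\omega_g$, we obtain the PBW property for the relations $[u,v]=t\omega(u,v)+c_\lambda(u,v)$ of [8], for every $t\in\CC$, including $t=0$.

\sect{References}

\begingroup\small\parindent=0pt

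[1] Alev J., Farinati M.A., Lambre T., Solotar A.L.: Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini, J. Algebra 232 (2000), 564--577.

[2] Bergman G.M.: The diamond lemma for ring theory, Adv. Math. 29 (1978), 178--218.

[3] Braverman A., Gaitsgory D.: Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type, J. Algebra 181 (1996), 315--328.

[4] Cartan H., Eilenberg S.: Homological Algebra, Princeton Univ. Press, 1956.

[5] Drinfeld V.G.: Degenerate affine Hecke algebras and Yangians, Funct. Anal. Appl. 20 (1986), 58--60.

[6] Etingof P.: Exploring noncommutative algebras via deformation theory, arXiv:math/0506144.

[7] Etingof P.: Lectures on Calogero--Moser systems, arXiv:math/0606233.

[8] Etingof P., Ginzburg V.: Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002), 243--348.

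[9] Fedosov B.V.: A simple geometrical construction of deformation quantization, J. Diff. Geom. 40 (1994), 213--238.

[10] Gerstenhaber M., Schack S.D.: Algebraic cohomology and deformation theory, in: Deformation Theory of Algebras and Structures and Applications, Kluwer, Dordrecht, 1988.

[11] Losev I.: Procesi bundles and symplectic reflection algebras, arXiv:1501.00643.

[12] Pinczon G.: On two theorems about symplectic reflection algebras, arXiv:math/0612690.

[13] Ram A., Shepler A.V.: Classification of graded Hecke algebras for complex reflection groups, arXiv:math/0209135.

[14] Sharapov A.A., Skvortsov E.D.: Hochschild cohomology of the Weyl algebra and Vasiliev's equations, arXiv:1705.02958.

[15] Sharapov A.A., Skvortsov E.D.: A simple construction of associative deformations, arXiv:1803.10957.

[16] Shepler A.V., Witherspoon S.: Poincar\'e--Birkhoff--Witt theorems, arXiv:1404.6497.

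[17] Su\'arez-\'Alvarez M.: Algebra structure on the Hochschild cohomology of the ring of invariants of a Weyl algebra under a finite group, J. Algebra 248 (2002), 291--306.

\endgroup

\end{document}
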